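\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\epi}{{\bf e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}
\title[Conjugate Landau--Ginzburg orbifolds]
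{Galois conjugate Landau--Ginzburg orbifolds with different signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphism of the field $\CC$ changes neither the Hodge numbers nor the
signature of a smooth projective variety. We show that this fails for
Calabi--Yau categories. In every even dimension $d\ge 6$ we construct Galois
conjugate, smooth, proper and connected Calabi--Yau categories whose Mukai
lattices have different signatures. They come from Fermat polynomials with
diagonal symmetries and discrete torsion. Hence no algebraic definition of the
Hodge numbers of a Calabi--Yau category can satisfy the Hodge index theorem.
We also determine all symmetric linear combinations of twisted orbifold Hodge
numbers which are Galois invariant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $f\in\CC[x_1,\dots,x_N]$ be an invertible polynomial and
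$G\subset\SL(N;\CC)$ a group of diagonal symmetries of $f$. Basalaev, Takahashi
and Werner \cite{BTW} attach to $(f,G)$ a space of forms $\Omega_{f,G}$, and
they make it a Frobenius algebra, the orbifold Jacobian algebra $\Jac(f,G)$.
By \cite{Sh,BT}, this algebra is the Hochschild cohomology of the category of
$G$-equivariant matrix factorizations of $f$. It is therefore obtained from that
category by an algebraic procedure.

Mirror symmetry needs one more structure, a bigrading, whose dimensions are the
Hodge numbers of $(f,G)$ (see \cite{IV,BI}). The bigrading is defined through
the ages of group elements, so it uses the exponential function. One would like
to recover it from the category as well. For varieties, this wish is expressed
by the conjecture, usually attributed to Kontsevich, that Hodge numbers are
derived invariants. For orbifolds with discrete torsion \cite{VW,KS}, the lack
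of a categorical notion of Hodge numbers was pointed out in \cite{CGW}.

Let us recall what is known. Hochschild homology gives the sums
$\sum_{p-q=i}h^{p,q}$. Popa and Schnell \cite{PS} proved the derived invariance
of $h^{1,0}$, which settles the conjecture for threefolds. A further derived
invariant is the signature, which completes the case of fourfolds; see
\cite{Ab1,Ab2} and the references there. In positive characteristic the
conjecture is false \cite{AB}. For a Calabi--Yau category of even dimension, the
signature is that of the Euler form on topological K-theory, that is, of the
Mukai lattice. This definition is transcendental. For a variety, however, the
result is a Chern number, so it is unchanged by automorphisms of $\CC$. It is
natural to ask whether the same holds for categories. It would, if a category
had algebraically defined Hodge numbers obeying the Hodge index theorem.

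Our main result (Theorem~\ref{thm:main}) answers this question negatively. In
each even dimension $d\ge6$ there are two conjugate Calabi--Yau categories with
different signatures. They are equivalent as dg categories over $\QQ$. The
smallest pair comes from
\[
f=x_1^8+\dots+x_8^8,\qquad G\cong(\ZZ/8\ZZ)^3,
\]
with two conjugate choices of discrete torsion. Both Mukai lattices have rank
$27104$, and their signatures are $4112$ and $3856$. Both Hodge diamonds have
the symmetries of a Calabi--Yau sixfold with $h^{1,1}=1$, but $h^{3,1}$ is $50$
for the first and $34$ for the second.

Our second result (Theorem~\ref{thm:inv}) measures the failure exactly. A
symmetric linear combination of Hodge numbers is Galois invariant for all
twisted orbifolds if and only if it is made of Betti numbers, Hochschild numbers
and the numbers on the boundary of the diamond. In particular, six is the lowest
dimension in which the signature of a twisted orbifold can change.

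The closest earlier examples are conjugate varieties with different topology
\cite{Se} or with different real cohomology algebras \cite{Ch,Sc}. From this
circle of ideas we take the observation that conjugation permutes the Hodge
types of the eigenspaces of an automorphism. For a variety this has no effect
on Hodge numbers. Discrete torsion couples each eigenspace to a twisted sector,
and then it has. It is also familiar in physics that discrete torsion can break
the symmetry $h^{p,q}=h^{q,p}$, so that complex conjugation transposes the
diamond. A transposition does not alter the signature, and the effect found here
is a different one.

We stress the limits of these results. Our equivalences are not $\CC$-linear,
and our examples are not varieties. Kontsevich's conjecture is thus neither
proved nor disproved. What is ruled out is an algebraic construction, for all
Calabi--Yau categories, of Hodge numbers compatible with the index theorem or
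with the bigrading of Landau--Ginzburg orbifolds.

\section{Preliminaries}

Write $\epi[\theta]:=\exp(2\pi\sqrt{-1}\theta)$. If a finite abelian group acts
on a vector space $V$ and $\psi$ is a character, then $V_\psi$ denotes the
$\psi$-eigenspace. Groups act on forms and on cohomology by pull-back.

Let $g$ be an automorphism of finite order of a smooth variety $X$. If its
eigenvalues on the tangent space at a fixed point are $\epi[\theta_l]$ with
$0\le\theta_l<1$, then its {\em age} at that point is $\sum_l\theta_l$. We denote
by $X^g_j$ the union of the components of the fixed locus $X^g$ along which the
age is $j$.

\begin{definition}
A {\em twisted orbifold} $\X$ of dimension $d$ consists of
\begin{enumerate}
\item a connected smooth complex projective variety $X$ of dimension $d$,
\item a faithful action on $X$ of a finite abelian group $H$, all of whose ages
are integers,
\item a central extension $1\to\mu_M\to\widetilde H\to H\to1$, where
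$\mu_M\subset\CC^*$ is the group of $M$-th roots of unity.
\end{enumerate}
Its {\em discrete torsion} is the alternating bicharacter
$\varepsilon(g,h):=\tilde g\tilde h\tilde g^{-1}\tilde h^{-1}$ of $H$, where
$\tilde g,\tilde h$ are any lifts. We call $\X$ {\em Calabi--Yau} if $X$ carries
a nowhere vanishing $H$-invariant holomorphic $d$-form.
\end{definition}

Every alternating bicharacter of $H$ occurs, and $\varepsilon$ determines the
class of the extension in $H^2(H,\CC^*)$. Only this class will matter, so we
also write $\X=(X,H,\varepsilon)$.

\begin{definition}[cf. \cite{VW,AR}]
The {\em Hodge numbers} and the {\em Hodge polynomial} of $\X$ are
\begin{equation}\label{eq:hodge}
h^{p,q}(\X):=\sum_{g\in H}\sum_{j}\dim H^{p-j,q-j}(X^g_j)_{\varepsilon(g,\cdot)},
\qquad P_\X(u,v):=\sum_{p,q}h^{p,q}(\X)u^pv^q.
\end{equation}
The sums $\sum_{p+q=i}h^{p,q}$ are the {\em Betti numbers} of $\X$, and the sums
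$\sum_{p-q=i}h^{p,q}$ are its {\em Hochschild numbers}.
\end{definition}

Let $\D(\X)$ be the bounded derived dg category of $\widetilde H$-equivariant
coherent sheaves on $X$ on which each $z\in\mu_M$ acts by the scalar $z$. It is
an orthogonal summand of $D^b([X/\widetilde H])$. Hence it is smooth and proper,
and by \cite{BLS} it is an admissible subcategory of the derived category of a
smooth projective variety. By the orbifold Hochschild--Kostant--Rosenberg
theorem \cite{ACH}, applied to $\widetilde H$, the Hochschild numbers of $\X$
are the dimensions of the groups $H\!H_i(\D(\X))$.

If $\X$ is Calabi--Yau, then the Serre functor of $\D(\X)$ is the shift by $d$,
and $H\!H^i\cong H\!H_{d-i}$. It follows that $\D(\X)$ is {\em connected}:
$H\!H^i=0$ for $i<0$ and $H\!H^0=\CC$.

\begin{definition}
Let $\sigma\in\Aut(\CC)$. The {\em conjugate} of a $\CC$-linear dg category $\D$
is $\D^\sigma:=\D\otimes_{\CC,\sigma}\CC$. The {\em conjugate} $\X^\sigma$ of
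$\X$ is the variety $X^\sigma$ obtained by base change along $\sigma$, with the
induced action of $H$ and the discrete torsion $\sigma\circ\varepsilon$.
\end{definition}

Base change of sheaves gives $\D(\X^\sigma)\cong\D(\X)^\sigma$. Note that $\D$
and $\D^\sigma$ are isomorphic as dg categories over $\QQ$.

\begin{proposition}\label{prop:conj}
The twisted orbifolds $\X$ and $\X^\sigma$ have the same Hochschild numbers, the
same Betti numbers, and the same $h^{p,q}$ whenever $p$ or $q$ lies in
$\{0,d\}$. If $\varepsilon=1$, then all their Hodge numbers agree.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ raises the $|H|$-th roots of unity to the power $k$, and
let $kk'\equiv1$ modulo $|H|$. The tangent eigenvalues of $g$ on $X^\sigma$ are
the $k$-th powers of those on $X$. Since $X^{g^k}=X^g$, we get
$(X^\sigma)^g_j=(X^{g^k}_j)^\sigma$. The groups $H^q(Z,\Omega^p_Z)$ commute with
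base change, which takes the $\psi$-eigenspace to the
$(\sigma\circ\psi)$-eigenspace. Therefore
\begin{align*}
h^{p,q}(\X^\sigma)
&=\sum_{g,j}\dim H^{p-j,q-j}(X^{g^k}_j)_{\varepsilon(g,\cdot)}\\
&=\sum_{g,j}\dim H^{p-j,q-j}(X^{g}_j)_{\varepsilon(g,\cdot)^{k'}}.
\end{align*}
The first expression differs from \eqref{eq:hodge} only in the shift $j$ given
to each component of $X^g$. This shift does not affect $p-q$, so the Hochschild
numbers agree. The second expression proves the claim for $\varepsilon=1$. It
also gives the Betti numbers: the representation $H^m(X^g_j,\CC)$ is defined
over $\QQ$, so its eigenspaces for $\psi$ and $\psi^{k'}$ have equal dimensions.

Finally, let $g\ne1$ and consider a component of $X^g$ of codimension $c$. The
ages of $g$ and $g^{-1}$ along it are positive integers with sum $c$. Hence this
component contributes only to bidegrees with $0<p,q<d$. The term $g=1$ is the
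same for $\X$ and $\X^\sigma$.
\end{proof}

\section{The signature}

In this section $\X$ is a Calabi--Yau twisted orbifold of even dimension $d$.

\subsection{Setup}

Let $K(\X)$ be the summand of the topological K-group $K^0_{\widetilde H}(X)$ on
which each $z\in\mu_M$ acts by $z$. For $E,F\in K(\X)$, the class
$E^\vee\otimes F$ lies in $K^0_H(X)$. The {\em Euler form} $\chi(E,F)$ is the
multiplicity of the trivial representation in the index of the Dolbeault
operator with coefficients in $E^\vee\otimes F$. On objects of $\D(\X)$ it equals
$\sum_i(-1)^i\dim\mathrm{Ext}^i(E,F)$. It is symmetric by Serre duality, because
$d$ is even and the canonical bundle is equivariantly trivial.

\begin{definition}
The {\em Mukai lattice} of $\X$ is $K(\X)$ modulo torsion, with the form $\chi$.
We denote its signature by $\sign(\X)$.
\end{definition}

The Mukai lattice depends only on the $\CC$-linear dg category $\D(\X)$. Indeed,
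a $\CC$-linear equivalence $\D(\X)\cong\D(\X')$ and its adjoint are given by
kernels on the product stack \cite{BFN}. The classes of these kernels induce
maps on topological K-theory which are both adjoint and inverse to each other,
hence isometries, as in \cite[Section~2]{AT}. In fact $K(\X)$ is Blanc's group
$K_0^{\rm top}(\D(\X))$; see \cite{Bl,HP}. We may thus speak of the signature of
$\D(\X)$.

\subsection{The index theorem}

\begin{proposition}\label{prop:index}
We have
\begin{equation}\label{eq:index}
\sign(\X)=(-1)^{d/2}\sum_{p+q\ \mathrm{even}}(-1)^q\,h^{p,q}(\X).
\end{equation}
\end{proposition}

\begin{proof}
Extend $\chi$ to a Hermitian form on $K(\X)\otimes\CC$, antilinear in the first
argument. Choose a lift $\tilde g$ of each $g\in H$ and put
$\ch_g(E):=\sum_\lambda\lambda\,\ch(E_\lambda)$, where $E_\lambda$ is the
$\lambda$-eigenbundle of $\tilde g$ on $E|_{X^g}$. The Atiyah--Segal
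decomposition \cite{ASe} of $K^0_{\widetilde H}(X)\otimes\CC$, restricted to our
summand, says that the maps $\ch_g$ give an isomorphism
\begin{equation}\label{eq:AS}
K(\X)\otimes\CC\ \cong\ \bigoplus_{g\in H}
H^{\rm even}(X^g,\CC)_{\varepsilon(g,\cdot)}
\end{equation}
(cf. \cite{AR}). Let $\alpha\mapsto\alpha^\vee$ be multiplication by $(-1)^i$ on
$H^{2i}$. Then $\ch_g(E^\vee)=\overline{\ch_g(E)}^{\,\vee}$. The equivariant index
theorem \cite{ASi} gives
\[
\chi(E,F)=\frac1{|H|}\sum_{g\in H}\int_{X^g}
\overline{\ch_g(E)}^{\,\vee}\,\ch_g(F)\,\tau_g,\qquad
\tau_g:=\frac{\mathrm{Td}(X^g)}{\prod_l\bigl(1-\epi[-\theta_l]e^{-y_l}\bigr)}.
\]
Here the $y_l$ are the Chern roots of the normal bundle of $X^g$, and the
$\epi[\theta_l]$, $0<\theta_l<1$, are the corresponding eigenvalues of $g$.

Thus \eqref{eq:AS} is an orthogonal sum of the spaces
$V:=H^{\rm even}(Z,\CC)_\psi$, where $\psi=\varepsilon(g,\cdot)$ and $Z$ runs
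over the $H$-orbits of components of $X^g$. Let $Z$ have dimension $m$,
codimension $c=d-m$ and age $j$. Up to the factor $1/|H|$, the form on $V$ is
$\int_Z\bar\alpha^\vee\beta\,\tau_g$. It is non-degenerate by Poincar\'e duality,
since $\tau_g$ is invertible and $H$-invariant.

The classes of degree $>m$ form an isotropic subspace of $V$. Its orthogonal
complement consists of the classes of degree $\ge m$. So $V$ has signature zero
if $m$ is odd. If $m$ is even, it has the signature of the form
$(-1)^{m/2}\tau_0\int_Z\bar\alpha\beta$ on $H^m(Z,\CC)_\psi$, where $\tau_0$ is
the constant term of $\tau_g$. In this case $c$ is even, and
\[
\tau_0=\prod_{l=1}^c\frac{\epi[\theta_l/2]}{2\sqrt{-1}\sin\pi\theta_l}
=\frac{(-1)^{j+c/2}}{\prod_l2\sin\pi\theta_l}.
\]
Hence $(-1)^{m/2}\tau_0$ has the sign $(-1)^{d/2+j}$.

Put $e^{a,b}:=\dim H^{a,b}(Z)_\psi$, and choose an $H$-invariant K\"ahler class.
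The Lefschetz decomposition respects the $\psi$-eigenspaces, and
$e^{a,b}=e^{m-b,m-a}$. Let $m$ be even. By the Hodge--Riemann relations,
$\int_Z\bar\alpha\beta$ is definite of sign $(-1)^b$ on the summand of $H^m$
which comes from the primitive classes of type $(a,b)$. Its signature on
$H^m(Z,\CC)_\psi$ is therefore
\[
\sum_{\substack{a+b\le m\\ a+b\ \rm even}}(-1)^b\bigl(e^{a,b}-e^{a-1,b-1}\bigr)
=\sum_{a+b\ \rm even}(-1)^be^{a,b}.
\]
For odd $m$ the right hand side vanishes, because the terms for $(a,b)$ and
$(m-b,m-a)$ cancel. In both cases the signature of $V$ is
$(-1)^{d/2}\sum_{a+b\ \rm even}(-1)^{b+j}e^{a,b}$. Summing over $g$ and $Z$
gives \eqref{eq:index}.
\end{proof}

\section{Orbifolds of Fermat polynomials}

\subsection{The examples}

Let $N$ be a positive multiple of $8$ and put $\nu:=N/2-1$. The number $\nu$ is
odd and prime to $N$. Let
\[
f:=x_1^N+\dots+x_N^N.
\]
For $r,s,t\in\ZZ/N\ZZ$, set $w:=-\nu(r+s)-t$ and
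\begin{equation}
g(r,s,t):=\frac1N\bigl(\underbrace{r,\dots,r}_{\nu},
\underbrace{s,\dots,s}_{\nu},t,w\bigr),
\end{equation}
where $\frac1N(a_1,\dots,a_N)$ stands for
$\mathrm{diag}(\epi[a_1/N],\dots,\epi[a_N/N])$. These symmetries of $f$ form a
group $G\cong(\ZZ/N\ZZ)^3$ inside $\SL(N;\CC)$. It contains the scalar matrix
$J:=g(1,1,1)$. For $k$ prime to $N$, define
\begin{equation}
\varepsilon_k\bigl(g(r,s,t),g(r',s',t')\bigr):=
\epi\left[\frac kN\det\begin{pmatrix}1&1&1\\ r&s&t\\ r'&s'&t'\end{pmatrix}\right].
\end{equation}
This is a non-degenerate alternating bicharacter of
$H:=G/\langle J\rangle\cong(\ZZ/N\ZZ)^2$. With $X:=\{f=0\}\subset\PP^{N-1}$, we
obtain a Calabi--Yau twisted orbifold
\[
\X_k:=(X,H,\varepsilon_k)
\]
of dimension $N-2=2\nu$. By Orlov's theorem \cite{Or}, in the form \cite{BS}
which applies to skew group rings, $\D(\X_k)$ is the category of graded matrix
factorizations of the Landau--Ginzburg orbifold $(f,G)$ with discrete torsion
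$\varepsilon_k$.

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $N$ be a positive multiple of $8$ and let $k=N/2+1$. Then the categories
$\D(\X_1)$ and $\D(\X_k)$ are conjugate under an automorphism of $\CC$, and
\[
\sign(\X_1)\ne\sign(\X_k).
\]
Moreover, in every even dimension $d\ge6$ there are conjugate smooth, proper and
connected Calabi--Yau categories with different signatures.
\end{theorem}

\begin{remark}
Discrete torsion can be traded for a non-abelian group. Write
$G=\langle J\rangle\times H$. Let $\widetilde H$ be the Heisenberg extension of
$H$ by $\mu_N$, and let $W$ be its standard representation of dimension $N$. Then
$\widetilde G:=\langle J\rangle\times\widetilde H$ is a subgroup of
$\SL(\CC^N\oplus W\oplus W^*)$ which preserves $\widetilde f:=f+\sum_iy_iz_i$. By
Kn\"orrer periodicity \cite{Hi}, the graded category of the ordinary pair
$(\widetilde f,\widetilde G)$ splits according to the characters of $\mu_N$.
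Every $\D(\X_k)$ is one of the summands.
\end{remark}

For the proof we first express the Hodge numbers through Jacobian algebras. We
then list the sectors, and at the end we compare the two signatures.

\subsection{Notations}

For an integer or a residue class $m$, let $\langle m\rangle$ be its
representative modulo $N$ in $\{0,\dots,N-1\}$. For
$g=\frac1N(a_1,\dots,a_N)$ we have $\age(g)=\sum_i\langle a_i\rangle/N$. As in
\cite{BTW}, let $N_g$ be the dimension of the fixed subspace $\Fix(g)$, let $f^g$
be the restriction of $f$ to it, and let $\Omega_{f^g}$ be the space of top forms
on $\Fix(g)$ modulo multiples of $df^g$. This space has the basis
\begin{equation}\label{eq:basis}
\bigwedge_{i:\ a_i\equiv0}x_i^{m_i-1}dx_i,\qquad 1\le m_i\le N-1 .
\end{equation}
We put $m_i:=0$ if $g$ moves $x_i$, and $\alpha:=(m_1+\dots+m_N)/N$.

\begin{definition}[cf. \cite{IV,KS}]
The {\em state space} of $(f,G,\varepsilon_k)$ is
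\[
\Omega_{f,G,\varepsilon_k}:=\bigoplus_{g\in G}(\Omega_{f^g})_{\varepsilon_k(g,\cdot)}.
\]
A basis element \eqref{eq:basis} in the summand of $g$ is given the bidegree
\begin{equation}\label{eq:bideg}
\bigl(N_g-\alpha+\age(g)-1,\ \alpha+\age(g)-1\bigr).
\end{equation}
\end{definition}

With the trivial bicharacter in place of $\varepsilon_k$, this is the space
$\Omega_{f,G}\cong\Jac(f,G)$ of \cite{BTW}. Since $\varepsilon_k(g,J)=1$, the
number $\alpha$ is an integer for every basis element which occurs. The next
lemma is a twisted form of a special case of \cite{CR}.

\begin{lemma}\label{lem:LG}
The part of $\Omega_{f,G,\varepsilon_k}$ of bidegree $(p,q)$ has dimension
$h^{p,q}(\X_k)$.
\end{lemma}

\begin{proof}
The fixed locus of $h\in H$ is the disjoint union of the Fermat hypersurfaces
$X_g:=\{f^g=0\}\subset\PP(\Fix(g))$, where $g\in G$ runs over the lifts of $h$
with $N_g\ge2$. As $X$ meets $\PP(\Fix(g))$ transversally, the age of $h$ along
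$X_g$ is $\age(g)$. By Griffiths' theorem \cite{Gr}, the residue map identifies
the span of the elements \eqref{eq:basis} with a given integer $\alpha$ with the
primitive cohomology of $X_g$ of type $(N_g-\alpha-1,\alpha-1)$. This map is
$G$-equivariant. So the summands with $N_g\ge2$ account for the primitive classes
in \eqref{eq:hodge}.

The group acts trivially on powers of the hyperplane class, and $\varepsilon_k$
is non-degenerate on $H$. Hence these powers contribute only for $h=1$, once in
each bidegree $(i,i)$ with $0\le i\le N-2$. On the other side, a summand with
$N_g=1$ has no $J$-invariant element. A summand with $N_g=0$ is non-zero only for
$g=J^r$ with $1\le r\le N-1$. It is then a line of bidegree $(r-1,r-1)$.
\end{proof}

For $l\ge0$, let $c_l(A)$ be the number of tuples in $\{1,\dots,N-1\}^l$ with sum
$A$. For $1\le m,s\le N-1$, put
\begin{align}
S_m(u,v)&:=\sum_{\alpha\in\ZZ}c_\nu(\alpha N-m)\,u^{\nu-\alpha}v^{\alpha-1},
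\qquad T_m:=S_m+S_{N-m},\\
a(s)&:=\frac{\nu s+\langle-\nu s\rangle}{N}=\left\lceil\frac{\nu s}N\right\rceil .
\end{align}

\subsection{The sectors}

\begin{proposition}\label{prop:sectors}
There is a polynomial $P^0$, independent of $k$, such that
\begin{equation}\label{eq:P}
P_{\X_k}(u,v)=P^0(u,v)+2\sum_{s=1}^{N-1}(uv)^{a(s)}\,T_{\langle ks\rangle}(u,v).
\end{equation}
Furthermore $h^{p,q}(\X_k)=h^{q,p}(\X_k)$, and $h^{p,q}(\X_k)=0$ if $p+q$ is odd.
\end{proposition}

\begin{proof}
Consider a basis element \eqref{eq:basis} for $g=g(r,s,t)$, and set
\[
A:=m_1+\dots+m_\nu,\quad B:=m_{\nu+1}+\dots+m_{2\nu},\quad C:=m_{N-1},\quad D:=m_N .
\]
The element $g(r',s',t')$ acts on it by $\epi[(r'A+s'B+t'C+w'D)/N]$, where
$w'=-\nu(r'+s')-t'$. So it belongs to the state space if and only if, modulo $N$,
\begin{equation}\label{eq:cond}
A-\nu D\equiv k(t-s),\qquad B-\nu D\equiv k(r-t),\qquad C-D\equiv k(s-r).
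\end{equation}
As $2\nu+1\equiv-1$, the sum of these congruences is $A+B+C+D\equiv0$. Recall
that $C=0$ exactly when $t\ne0$, and $D=0$ exactly when $w\ne0$. There are four
cases.

\smallskip\noindent{\bf 1.}
Let $r=s=0$. If $t=0$, then $g=\id$ and \eqref{eq:cond} does not involve $k$. If
$t\ne0$, then $w=-t$, $C=D=0$ and $\age(g)=1$. The conditions become
$A\equiv kt\equiv-B$. As $t$ varies, we obtain each basis element in the first
$2\nu$ variables with $A\equiv-B\not\equiv0$ exactly once, whatever $k$ is.

\smallskip\noindent{\bf 2.}
Let $r\ne0$ and $s\ne0$. Then $A=B=0$, and so $C+D\equiv0$. If $C=D=0$, the
conditions say that $r=s=t$, that is, $g=J^r$. Otherwise $t=w=0$ and $s=-r$. The
conditions then have the unique solution $\nu D\equiv-kr$, $C=N-D$. Here
$\age(g)=\nu$, so we obtain $N-1$ elements of bidegree $(\nu,\nu)$. Again the
contribution is independent of $k$.

\smallskip\noindent{\bf 3.}
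Let $r=0$ and $s\ne0$. Then $B=0$ and $\nu D\equiv kt$. Thus $D=0$ if and only if
$t=0$, which means that exactly one of $t$ and $w$ vanishes.
\begin{itemize}
\item If $t=0$, then $w=-\nu s$ and $D=0$. The conditions read $C\equiv ks$ and
$A\equiv-ks$.
\item If $w=0$, then $t=-\nu s$ and $C=0$. The conditions read $D\equiv-ks$ and
$A\equiv ks$.
\end{itemize}
In both cases $N_g=\nu+1$ and $\age(g)=a(\langle s\rangle)$. By
\eqref{eq:bideg}, the two sectors together contribute
$(uv)^{a(\langle s\rangle)}T_{\langle ks\rangle}$.

\smallskip\noindent{\bf 4.}
Let $r\ne0$ and $s=0$. Then $A=0$ and $\nu D\equiv-kt$. In the same way, either
$t=0$, $C\equiv-kr$ and $B\equiv kr$, or $w=0$, $D\equiv kr$ and $B\equiv-kr$.
The contribution is $(uv)^{a(\langle r\rangle)}T_{\langle kr\rangle}$.

\smallskip
Together with Lemma~\ref{lem:LG}, this proves \eqref{eq:P}. In all four cases
$N_g$ is even, hence so is $p+q$. Replacing each non-zero $m_i$ by $N-m_i$
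transposes the bidegree, and it turns the solutions of \eqref{eq:cond} for $k$
into those for $-k$. Since \eqref{eq:P} is unchanged under $k\mapsto-k$, we get
$h^{p,q}=h^{q,p}$.
\end{proof}

\subsection{Comparison of the signatures}

For $l\ge0$ and $m\in\ZZ$, define
\[
\varphi_l(m):=\sum_{\alpha\in\ZZ}(-1)^{\alpha-1}c_l(\alpha N-m).
\]
Then $S_m(1,-1)=\varphi_\nu(m)$ for $1\le m\le N-1$.

\begin{lemma}\label{lem:phi}
Let $l\ge3$ be odd. Then $\varphi_l(N-m)=\varphi_l(m)$, and $\varphi_l$ is
strictly monotone on $\{0,1,\dots,N/2\}$.
\end{lemma}

\begin{proof}
For every $l$ we have $\varphi_l(m+N)=-\varphi_l(m)$. The symmetry
$c_l(A)=c_l(lN-A)$ gives $\varphi_l(-m)=(-1)^l\varphi_l(m)$. For odd $l$ it
follows that $\varphi_l(0)=\varphi_l(N)=0$ and $\varphi_l(N-m)=\varphi_l(m)$.

For $l\ge1$ we have $\varphi_l(m)=\sum_{i=1}^{N-1}\varphi_{l-1}(m+i)$, and so
\[
\varphi_l(m+1)-\varphi_l(m)=\varphi_{l-1}(m+N)-\varphi_{l-1}(m+1)
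=-\varphi_{l-1}(m)-\varphi_{l-1}(m+1).
\]
Applying this twice, we obtain
\begin{multline}\label{eq:second}
\varphi_l(m+1)-2\varphi_l(m)+\varphi_l(m-1)\\
=\varphi_{l-2}(m+1)+2\varphi_{l-2}(m)+\varphi_{l-2}(m-1).
\end{multline}
For odd $l$ put $\psi_l:=(-1)^{(l-1)/2}\varphi_l$. We have $\psi_1(m)=1$ for
$0<m<N$. Suppose that $\psi_{l-2}(m)>0$ for $0<m<N$. By \eqref{eq:second},
$\psi_l$ is strictly concave on $\{0,\dots,N\}$. It vanishes at both ends, so it
is positive in between. By induction, $\psi_l$ is strictly concave for all odd
$l\ge3$. Being symmetric about $N/2$, it is strictly increasing up to $N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n:=N/2$. Then $n$ is divisible by $4$, $k=n+1$ and $k^2\equiv1$ modulo $N$.
Choose $\sigma\in\Aut(\CC)$ with $\sigma(\epi[1/N])=\epi[k/N]$. The variety $X$
is defined over $\QQ$, so $X^\sigma=X$, and the conjugate of the automorphism $g$
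is $g^k$. After this change of parametrization of $H$, the discrete torsion of
$\X_1^\sigma$ is
\[
(g,h)\mapsto\sigma\bigl(\varepsilon_1(g^k,h^k)\bigr)
=\varepsilon_1(g,h)^{k^3}=\varepsilon_k(g,h).
\]
Hence $\D(\X_1)^\sigma\cong\D(\X_k)$.

Put $\theta(s):=(-1)^{a(s)}$ and $\varphi:=\varphi_\nu$. Half the dimension is
the odd number $\nu$. So Propositions~\ref{prop:index} and~\ref{prop:sectors}
and Lemma~\ref{lem:phi} give
\[
\sign(\X_k)-\sign(\X_1)=P_{\X_1}(1,-1)-P_{\X_k}(1,-1)
=4\sum_{s=1}^{N-1}\theta(s)\bigl(\varphi(s)-\varphi(\langle ks\rangle)\bigr).
\]
We have $ks\equiv s$ for even $s$ and $ks\equiv s+n$ for odd $s$, so only odd $s$
contribute. Since $\nu s/N=s/2-s/N$, for odd $s$ we have
\[
a(s)=\frac{s+1}2\quad\text{if }s<n,\qquad a(s)=\frac{s-1}2\quad\text{if }s>n.
\]
As $n/2$ is even, this gives $\theta(\langle s+n\rangle)=-\theta(s)$ for odd $s$.
Also $\theta(N-s)=\theta(s)$, because $a(s)+a(N-s)=n$. Therefore
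\begin{equation}\label{eq:diff}
\sign(\X_k)-\sign(\X_1)=8\sum_{s\ \rm odd}\theta(s)\varphi(s)
=16\sum_{i=0}^{N/8-1}\bigl(\varphi(4i+3)-\varphi(4i+1)\bigr).
\end{equation}
By Lemma~\ref{lem:phi}, the terms of the last sum are non-zero and all have the
same sign. This proves the first assertion.

For $d=6+2e$, take $N=8$ and multiply $X$ by the $e$-th power of the Fermat
quartic surface, on which $H$ acts trivially. The two resulting twisted orbifolds
are Calabi--Yau and conjugate. By the K\"unneth formula and
Proposition~\ref{prop:index}, both signatures are multiplied by $16^e$.
\end{proof}

\begin{corollary}
Let $d\ge6$ be even. There is no way to assign numbers $h^{p,q}(\D)$ to all
smooth, proper and connected Calabi--Yau categories $\D$ of dimension $d$ over
$\CC$, up to equivalence, such that
\begin{enumerate}
\item $h^{p,q}(\D^\sigma)=h^{p,q}(\D)$ for all $\sigma\in\Aut(\CC)$, and
\item the index formula \eqref{eq:index} holds for the categories $\D(\X)$.
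\end{enumerate}
In particular, no assignment satisfying {\rm(1)} reproduces the bigrading
\eqref{eq:bideg} for $N=8$. \qed
\end{corollary}

Condition (1) is automatic for a construction which works over all fields of
characteristic zero and commutes with field extensions, as Hochschild homology
and cohomology do.

\begin{corollary}
None of the categories in Theorem~\ref{thm:main} is $\CC$-linearly equivalent to
the derived category of a smooth projective variety, or to $\D(\X')$ for an
orbifold $\X'$ with trivial discrete torsion.
\end{corollary}

\begin{proof}
A variety is the case $H=1$. Comparing Serre functors, we see that $\X'$ would be
Calabi--Yau of the same dimension. By Propositions~\ref{prop:conj}
and~\ref{prop:index}, all conjugates of $\D(\X')$ have the same signature. This
contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{The Fermat octic and Galois invariant Hodge numbers}

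Let $N=8$, so that $\nu=3$ and $k=5$. For $A=3,\dots,12$ the numbers
$c_3(A)=c_3(24-A)$ are
\[
1,\ 3,\ 6,\ 10,\ 15,\ 21,\ 28,\ 33,\ 36,\ 37.
\]
For $s=1,\dots,7$ the ages $a(s)$ are $1,1,2,2,2,3,3$. We obtain
\begin{align*}
T_1=T_7&=15u^2+56uv+15v^2,& T_2=T_6&=10u^2+66uv+10v^2,\\
T_3=T_5&=7u^2+72uv+7v^2,& T_4&=6u^2+74uv+6v^2.
\end{align*}
Hence \eqref{eq:P} gives
\begin{equation}\label{eq:octic}
P_{\X_1}-P_{\X_5}=2(T_1-T_3)\bigl(uv-2u^2v^2+u^3v^3\bigr)
=16\,uv\,(u-v)^2(1-uv)^2.
\end{equation}

The polynomial $P^0$ is read off from Cases 1 and 2 in the proof of
Proposition~\ref{prop:sectors}. The identity contributes $(1,181,3235,6109)$ to
$(h^{6,0},h^{5,1},h^{4,2},h^{3,3})$, and the other sectors of Case~1 contribute
$(0,21,2226,8449)$. Case~2 adds $1$ to each $h^{p,p}$ and a further $7$ to
$h^{3,3}$. The outcome is Table~\ref{table}. The remaining non-zero Hodge numbers
follow from $h^{p,q}=h^{q,p}=h^{6-p,6-q}$. The two signatures differ by
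$16(\varphi_3(3)-\varphi_3(1))=16(-29+13)=-256$, as \eqref{eq:diff} predicts.

\begin{table}[h]
{\small
\begin{center}
\begin{tabular}{c||c|c|cc|cccc||c}
 & $h^{0,0}$ & $h^{1,1}$ & $h^{3,1}$ & $h^{2,2}$ & $h^{6,0}$ & $h^{5,1}$
 & $h^{4,2}$ & $h^{3,3}$ & $\sign$\\
\hline\hline
$\X_1$ & $1$ & $1$ & $50$ & $245$ & $1$ & $202$ & $5501$ & $15002$ & $4112$\\
$\X_5$ & $1$ & $1$ & $34$ & $277$ & $1$ & $202$ & $5533$ & $14938$ & $3856$\\
\hline
\end{tabular}
\end{center}
}
\smallskip
\caption{Two conjugate orbifolds of the Fermat octic.}\label{table}
\end{table}

This one example suffices to decide which combinations of Hodge numbers survive
conjugation. Call a real linear combination $\sum_{0\le p,q\le d}\ell_{p,q}h^{p,q}$
{\em symmetric} if $\ell_{p,q}=\ell_{q,p}=\ell_{d-p,d-q}$. On smooth projective
varieties of dimension $d$, every linear combination of Hodge numbers agrees with
a symmetric one.

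\begin{theorem}\label{thm:inv}
For a symmetric combination $\ell=\sum\ell_{p,q}h^{p,q}$ in dimension $d$, the
following are equivalent.
\begin{enumerate}
\item We have $\ell(\X^\sigma)=\ell(\X)$ for all twisted orbifolds $\X$ of
dimension $d$ and all $\sigma\in\Aut(\CC)$.
\item The combination $\ell$ lies in the span of the Betti numbers, the
Hochschild numbers and the numbers $h^{p,q}$ with $p$ or $q$ in $\{0,d\}$.
\end{enumerate}
For $d\le5$ every symmetric combination satisfies these conditions.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:conj} shows that (2) implies (1).

For the converse, regard $\ell$ as a linear form on the real polynomials
$\sum_{0\le p,q\le d}b_{p,q}u^pv^q$. Let $R_d$ be the subspace defined by
$b_{p,q}=b_{q,p}=b_{d-p,d-q}$, and put $R_d:=0$ for $d<0$. Let $U$ be the common
kernel of the linear forms listed in (2). Condition (2) says that $\ell$ vanishes
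on $U$. The symmetries $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(d-p,d-q)$ preserve
both $U$ and $\ell$. By averaging over them, it is enough to show that $\ell$
vanishes on $U\cap R_d$.

Let $P\in U\cap R_d$. Its boundary coefficients vanish, so $P=uvP'$ with
$P'\in R_{d-2}$. The other conditions defining $U$ say that
$P'(u,u)=P'(u,u^{-1})=0$. The quotient $P'/(u-v)$ is antisymmetric in $u$ and
$v$, so it is divisible by $u-v$ again. Similarly, write $P'=(1-uv)Q$. The
identity $P'(u,v)=(uv)^{d-2}P'(v^{-1},u^{-1})$ gives
\[
Q(u,v)=-(uv)^{d-3}Q(v^{-1},u^{-1}).
\]
Thus $Q$ vanishes for $uv=1$, and it is divisible by $1-uv$. Since
$(u-v)^2(1-uv)^2$ lies in $R_4$, we conclude that
\[
U\cap R_d\ \subset\ uv\,(u-v)^2(1-uv)^2\,R_{d-6}.
\]
For $d\le5$ the right hand side is zero, which proves the last assertion.

Let $d\ge6$ and assume (1). Take a smooth projective variety $Z$ of dimension
$d-6$, with the trivial action of $H$. Apply (1) to $\X_1\times Z$, where $\X_1$
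is the octic example and $\sigma$ is as in the proof of Theorem~\ref{thm:main}.
The varieties $Z$ and $Z^\sigma$ have the same Hodge polynomial $P_Z$. By
\eqref{eq:octic}, $\ell$ vanishes on $uv(u-v)^2(1-uv)^2P_Z$. Finally, Kotschick
and Schreieder \cite{KoS} proved that the Hodge polynomials of smooth projective
varieties of dimension $e$ span $R_e$. Hence $\ell$ vanishes on $U\cap R_d$.
\end{proof}

The right hand side of \eqref{eq:index} is a symmetric combination. So the
signature of a Calabi--Yau twisted orbifold of dimension two or four is Galois
invariant, and the bound $d\ge6$ in Theorem~\ref{thm:main} cannot be lowered
within this class.

\end{document}
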